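\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\om}{\omega}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[A converse to Fujita's theorem]{A converse to Fujita's theorem on Hodge bundles over curves}
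\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fujita, the direct image $V$ of the relative dualizing sheaf of a fibration over a curve $B$ is the sum of an ample bundle and a unitary flat bundle. Catanese and Dettweiler showed that $V$ need not be semi-ample. We prove two converse statements, for every curve $B$ and without twist or base change. First, every semi-ample vector bundle on $B$ is isomorphic to such a direct image. Second, a vector bundle is a direct summand of $V$ for some fibred surface if and only if it is the sum of an arbitrary ample bundle and a unitary flat bundle satisfying two conditions on its monodromy. The fibred surface can then be taken to be semistable.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $B$ be a smooth connected complex projective curve. A \emph{fibration} over $B$ is a surjective morphism $f: X \ra B$ with connected fibres, where $X$ is a projective manifold. Its \emph{Hodge bundle} is
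$$ V(X) := f_* \om_{X|B}. $$
Fujita proved in \cite{fuj1} that this bundle is nef. In \cite{fuj2} he stated the following refinement, of which Catanese and Dettweiler gave a detailed proof in \cite{cd}.

\begin{theo}[Fujita]\label{fujita}
Every Hodge bundle on $B$ is of the form $A \oplus Q$, with $A$ ample and $Q$ unitary flat.
\end{theo}

Here and below either summand may be zero. Fujita asked whether $V(X)$ is always semi-ample, that is, whether $Q$ always has finite monodromy. The answer is negative \cite{cd}, \cite{cd2}. Subsequent work has extended the decomposition to bases of higher dimension \cite{ck} and has bounded the rank of $Q$ \cite{gst}. Fujita's question was an attempt to narrow down the class of Hodge bundles, and its failure leaves the underlying problem open.

\begin{question}
Which vector bundles on $B$ are Hodge bundles, or direct summands of Hodge bundles?
\end{question}

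One could expect further constraints on $A$. The usual constructions of fibrations start from linear systems with many sections, whereas an ample bundle can have arbitrarily small slope and no sections at all. Our first result shows that there are no such constraints. In fact the whole class proposed by Fujita occurs.

\begin{theo}\label{exact}
Let $W$ be a semi-ample vector bundle on $B$. Then there is a fibration $f : X \ra B$ with $f_* \om_{X|B} \cong W$. Moreover, a direct sum of Hodge bundles on $B$ is again a Hodge bundle.
\end{theo}

Together with known finiteness theorems, this gives an exact description of Hodge bundles in two situations.

\begin{cor}\label{iff}
Let $W$ be a vector bundle on a curve $B$ of genus $b$. Assume that $b \leq 1$, or that $B$ is analytically very general and $W$ has rank less than $2\sqrt{b+1}$. Then $W$ is a Hodge bundle if and only if it is semi-ample.
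\end{cor}

The fibres in theorem \ref{exact} have large dimension. For a fibred surface the rank of $V(X)$ is the genus of the fibre, and we ask instead for the direct summands. These we determine completely, including the ones which are not semi-ample.

\begin{defin}\label{abelian}
A unitary flat bundle on $B$ is \emph{of abelian type} if each irreducible summand $\rho$ of its monodromy representation has the following properties.
\begin{enumerate}
\item[(i)] The traces of $\rho$ are algebraic integers.
\item[(ii)] For each field automorphism $\sigma$ of $\CC$, the conjugate $\rho^{\sigma}$ underlies a polarized complex variation of Hodge structure on $B$ whose types lie in $\{(1,0),(0,1)\}$.
\end{enumerate}
\end{defin}

\begin{theo}\label{surfaces}
For a vector bundle $W$ on $B$ the following are equivalent.
\begin{enumerate}
\item[(a)] $W$ is a direct summand of the Hodge bundle of a fibred surface over $B$.
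\item[(b)] $W$ is a direct summand of the Hodge bundle of a semistable fibred surface over $B$.
\item[(c)] $W \cong A \oplus Q$, where $A$ is ample and $Q$ is unitary flat of abelian type.
\end{enumerate}
\end{theo}

The main content is that \emph{every} ample bundle satisfies (b). The treatment of the flat part rests on standard results of Deligne and Simpson. On the way we obtain the analogous statement in relative dimension zero.

\begin{theo}\label{covers}
Every ample vector bundle on $B$ is a direct summand of the Tschirnhausen bundle $(u_* \hol_{B'}/\hol_B)^{\vee}$ of a finite covering $u : B' \ra B$, with $B'$ smooth and connected.
\end{theo}

The closest earlier result that we know is due to Deopurkar and Patel \cite{dp}: every bundle on $B$ becomes a Tschirnhausen bundle after a sufficiently positive twist. Theorem \ref{covers} gives only a summand, but it needs no twist. It is a converse to the ampleness criterion for Tschirnhausen bundles of Peternell and Sommese \cite{ps}.

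The proofs use a tower of projective bundles attached to the Harder--Narasimhan filtration. The tower of $A$ exhibits $A$ as an eigensheaf of a cyclic covering. The other eigensheaves are then removed by a product-quotient construction, of the kind used by Cynk--Hulek \cite{ch} and Schreieder \cite{schreieder} to control Hodge numbers. The tower of $A^{\vee}$ contains complete intersection curves on which the tautological line subbundle of $A$ has positive degree. On such a curve the trace map onto $A$ splits, and moving the curve in a pencil leads to a semistable surface.

Two points are not settled here. We do not characterize the flat summands which occur in fibre dimension at least two. Nor do we know whether every direct summand of a Hodge bundle is itself a Hodge bundle.

\section{Preliminaries}

We write $\PP(E)$ for the bundle of one-dimensional quotients of $E$. The bundle $E$ is called nef, ample or semi-ample if $\hol_{\PP(E)}(1)$ is. By Hartshorne's criterion, a bundle on $B$ is nef (respectively ample) if and only if all its Harder--Narasimhan slopes are $\geq 0$ (respectively $>0$). The same holds for $\QQ$-twists of bundles (\cite{hart}, \cite[Theorem 6.4.15]{laz}).

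\subsection{Semi-ample vector bundles on curves}

The first half of the next proof follows \cite[Section 1.1]{cd}; see also \cite{fujiwara}.

\begin{lemma}\label{semiample}
A semi-ample bundle $W$ on $B$ is of the form $A \oplus Q$, where $A$ is ample and $Q$ is flat with finite monodromy.
\end{lemma}

\begin{proof}
Since $W$ is nef, its Harder--Narasimhan filtration gives an exact sequence $0 \ra A \ra W \ra Q \ra 0$ with $A$ ample and $\deg Q = 0$. The quotient $Q$ is semi-ample. We may assume that its rank $r$ is positive.

The top self-intersection of $\hol(1)$ on $\PP(Q)$ is $\deg Q = 0$. Hence every point of $\PP(Q)$ lies on an irreducible curve contracted by a base point free multiple of $\hol(1)$. Such a curve dominates $B$, and $\hol(1)$ is torsion on it. Take curves of this kind through $r$ linearly independent points of one fibre. On a common covering $u : B' \ra B$ they give a generically bijective map from $u^*Q$ to a sum of $r$ torsion line bundles. Both sides have degree zero, so it is an isomorphism. After enlarging the covering, $u^*Q$ is trivial and $u$ is Galois. The stabilizer of a point of $B'$ acts trivially on the fibre of $u^*Q$ there, hence on $H^0(u^*Q)$. So $Q$ is associated to a representation of the Galois group of the maximal \'etale subcovering.

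It remains to show that the extension class $\xi \in \Ext^1(Q,A)$ vanishes. Finite pull-back is injective on this group, so we may assume $Q = R \otimes \hol_B$ for a vector space $R$. Suppose $\xi \neq 0$, and write $\xi = \sum_j \xi_j \otimes v_j$ with $\xi_j \in H^1(A)$ linearly independent and $0 \neq v_j \in R^{\vee}$. If $\varphi \in \Sym^m R$ is the image of a section of $\Sym^m W$, then its coboundary
$$\sum_j \xi_j \otimes \partial_{v_j} \varphi \in H^1(A) \otimes \Sym^{m-1} R$$
is zero. Thus $\partial_{v_1}\varphi = 0$, and $\varphi(v_1) = 0$ by Euler's identity. So $B \times \{[v_1]\} \subset \PP(W)$ lies in the base locus of $\hol(m)$ for all $m \geq 1$, a contradiction.
\end{proof}

\subsection{The tower of a vector bundle}

Let $E$ be a bundle of rank $r \geq 1$ on $B$, with Harder--Narasimhan filtration
$$0 = E_0 \subset E_1 \subset \dots \subset E_k = E.$$
Let $r_i$ and $\mu_i$ be the rank and slope of $S_i := E_i/E_{i-1}$, so that $\mu_1 > \dots > \mu_k$. We omit pull-backs from the notation.

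Put $P_1 := \PP(E_1)$, with tautological quotient $E_1 \ra \hol(h_1)$. Given $P_{i-1}$ and a surjection $E_{i-1} \ra \hol(h_{i-1})$ on it, let $\sE_i$ be the quotient of $E_i$ by the kernel of this surjection. It sits in an exact sequence
\begin{equation}\label{pushout}
0 \ra \hol(h_{i-1}) \ra \sE_i \ra S_i \ra 0 .
\end{equation}
Put $P_i := \PP(\sE_i)$, with tautological quotient $E_i \ra \sE_i \ra \hol(h_i)$.

We call $p : P := P_k \ra B$ the \emph{tower of $E$}. It is a smooth fibration, and $\dim P = r$. Let $F$ be the class of a fibre, and set $h := h_k$ and $\nu_i := h_i - \mu_i F$.

\begin{lemma}\label{tower}
The tower of $E$ has the following properties.
\begin{enumerate}
\item $p_* \hol_P(h) = E$.
\item Each $\nu_i$ is nef, and $\sum a_i \nu_i + aF$ is ample for all positive rational numbers $a_1, \dots, a_k, a$.
\item $-K_{P|B} \equiv \sum r_i \nu_i + D$, where $D$ is a reduced divisor with simple normal crossings (possibly empty).
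\item $h \cdot \nu_1^{r_1 - 1} \nu_2^{r_2} \cdots \nu_k^{r_k} = \mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The direct image of $\hol(h_i)$ on $P_{i-1}$ is $\sE_i$. Push \eqref{pushout} forward to $B$ and compare with $0 \ra E_{i-1} \ra E_i \ra S_i \ra 0$. By induction, the direct image of $\sE_i$ is $E_i$.

(2) The smallest slope of $E_i$ is $\mu_i$. So on $\PP(E_i)$ the class $c_1(\hol(1)) - \mu_i F + \varepsilon F$ is nef for $\varepsilon = 0$ and ample for $\varepsilon > 0$. The quotients $E_i \ra \hol(h_i)$ define a closed embedding of $P$ into $\prod_i \PP(E_i)$, and the claim follows.

(3) For $i \geq 2$ the map $\hol(h_{i-1}) \ra \hol(h_i)$ vanishes on the hyperplane subbundle
$$D_i := P_{i-1} \times_B \PP(S_i) \subset P_i .$$
Each $D_i$ is smooth over $P_{i-1}$, so the sum $D$ of their inverse images in $P$ is reduced with simple normal crossings. The formula for the canonical class of a projective bundle gives
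$$ -K_{P|B} = \sum_{i \geq 1} (r_i h_i - c_1(S_i)) + \sum_{i \geq 2} (h_i - h_{i-1}) \equiv \sum r_i \nu_i + D. $$

(4) Put $\gamma := \nu_1^{r_1 - 1} \nu_2^{r_2} \cdots \nu_k^{r_k}$. On the $r_i$-dimensional variety $\PP(S_i)$ we have $(c_1(\hol(1)) - \mu_i F)^{r_i} = 0$. The restriction of $\nu_i$ to $D_i$ is pulled back from there, so $D_i \cdot \gamma = 0$ for $i \geq 2$. Therefore $h \cdot \gamma = h_1 \cdot \gamma$. For $i \geq 2$ the map $P_i \ra P_{i-1}$ is a $\PP^{r_i}$-bundle. So, by the projection formula, $h_1 \cdot \gamma$ equals the number $h_1 \cdot \nu_1^{r_1-1} = \mu_1$ computed on $P_1$.
\end{proof}

\subsection{Semistability of hypersurface sections}

As in \cite{cd}, a fibration is \emph{semistable} if its fibres are reduced normal crossing divisors. For surfaces, this property and the Hodge bundle are preserved on contracting vertical $(-1)$-curves.

\begin{defin}
A morphism $\varphi : Z \ra B$ from a quasi-projective manifold is \emph{of Morse type} if near each point, in suitable analytic coordinates, it is given by $z_1$ or by $z_1^2 + \dots + z_c^2$ with $2 \leq c \leq \dim Z$.
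\end{defin}

A fibred surface is of Morse type exactly when it is semistable.

\begin{lemma}\label{morse}
Let $\varphi : Z \ra B$ be of Morse type, with $d := \dim Z \geq 3$. Let $\Lambda$ be a finite-dimensional space of sections of a line bundle on $Z$ which generates $2$-jets at every point. Then the zero divisor $Z'$ of a general $s \in \Lambda$ is smooth, and $\varphi|_{Z'}$ is of Morse type.
\end{lemma}

\begin{proof}
The critical locus $\Sigma$ of $\varphi$ is smooth. By Bertini's theorem $Z'$ is smooth and transversal to $\Sigma$. At a point of $Z' \cap \Sigma$ the functions $z_1, \dots, z_c, s$ are therefore part of a coordinate system, and $\varphi|_{Z'}$ has the required form.

At a point $z \notin \Sigma$ choose coordinates $(z_1, w)$ with $\varphi = z_1$. Then $z$ is a degenerate critical point of $\varphi|_{Z'}$ only if
$$ s(z) = 0, \qquad \partial_w s (z) = 0, \qquad \det \partial_w^2 s(z) = 0 .$$
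These conditions define a subset of codimension $d+1$ in $\Lambda$. Hence for general $s$ they hold at no point. The Morse lemma gives the required form, with $c = d-1 \geq 2$, at the remaining critical points.
\end{proof}

\section{The flat summand}

We use three known facts about a fibration $f : X \ra B$ with fibres of dimension $n$. By $B^*$ we denote a sufficiently small nonempty Zariski open subset of $B$.

\begin{enumerate}
\item[(H1)] There is a finite covering $u : B' \ra B$ over which $f$ has a semistable model $X'$. The natural generic identification extends to an inclusion $V(X') \subset u^* V(X)$ (\cite[Section 1.2]{cd}).
\item[(H2)] Let $f$ be semistable and let $V(X) \ra Q$ be a quotient bundle of degree zero. Over $B^*$, the orthogonal complement of the kernel for the Hodge metric is flat for the Gauss--Manin connection. The unitary flat connection thereby induced on $Q|_{B^*}$ extends to $Q$ (\cite[Section 2]{cd}).
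\item[(H3)] If $f$ is semistable, then $R^n f_* \QQ |_{B^*}$ has unipotent local monodromies, and $V(X)$ is the step $F^n$ of the Hodge filtration of its Deligne extension (\cite[Lemma 1]{kaw}).
\end{enumerate}

\begin{prop}\label{necessary}
Let $W$ be a direct summand of $V(X)$. Then $W = A \oplus Q$ with $A$ ample and $Q$ unitary flat. Each irreducible summand $\rho$ of the monodromy of $Q$ has algebraic integers as traces, and all its conjugates underlie polarized complex variations of Hodge structure on $B$. If $n = 1$, then $Q$ is of abelian type.
\end{prop}

\begin{proof}
The bundle of an irreducible unitary representation is stable \cite{ns}. So by theorem \ref{fujita}, $V(X)$ is a sum of indecomposable bundles, each ample or unitary flat. The Krull--Schmidt theorem \cite{atiyah} gives the decomposition of $W$.

Take $u$ as in (H1). The composite $V(X') \ra u^* Q$ is generically surjective. It is surjective, since $V(X')$ is nef and $\deg u^*Q = 0$. Apply (H2) to it. Holomorphic sections of a unitary flat bundle on a compact curve are parallel, so $u^*Q$ has only one unitary flat connection. Hence the orthogonal complement of $\ker(V(X) \ra Q)$ over $B^*$ is flat and isomorphic to $Q$ as a flat bundle, since this can be checked after pull-back. Thus $\rho$, viewed on $B^*$, is a local subsystem of $R^n f_* \CC$.

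As $R^n f_* \CC$ is defined over $\ZZ$, the eigenvalues of $\rho$ are algebraic integers, and every $\rho^{\sigma}$ is again a local subsystem. By \cite[Proposition 1.13]{deligne}, $R^n f_* \CC|_{B^*}$ is a direct sum of tensor products $\LL_j \otimes R_j$, where the $\LL_j$ are polarized complex variations with irreducible monodromy and the $R_j$ are constant complex Hodge structures. So $\rho^{\sigma}$ underlies a variation on $B^*$ whose types are among those of $R^n f_* \CC$. Its local monodromies are trivial, because $\rho$ is a representation of $\pi_1(B)$. Hence it extends to $B$ by Griffiths' removable singularity theorem (see \cite[(4.11)]{schmid}).
\end{proof}

The converse step is the weight one case of an argument of Simpson \cite[Theorem 5]{simpson}. We include it in order to keep track of the Hodge type of $Q$.

\begin{prop}\label{scheme}
If $Q$ is of abelian type, there is a projective abelian scheme $a : \sA \ra B$ such that $Q$ is a direct summand of $a_* \Omega^1_{\sA|B}$.
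\end{prop}

\begin{proof}
Taking fibre products, we may assume that the monodromy $\rho$ is irreducible. An irreducible representation of a finitely generated group whose traces are algebraic integers is conjugate into $GL_r(\hol_K)$ for a number field $K$ (\cite{bass}). Let $\Gamma$ be $\hol_K^r$, regarded as a $\ZZ$-local system. Then $\Gamma_{\CC}$ is a sum of conjugates of $\rho$. Give each of them a variation as in definition \ref{abelian}, and give the unitary summand $\rho$ the pure type $(1,0)$.

Put $\HH := \Gamma \otimes_{\ZZ} \ZZ[i]$. Then $\HH_{\RR}$ is the real local system underlying $\Gamma_{\CC}$, and $\HH_{\CC} = \Gamma_{\CC} \oplus \overline{\Gamma_{\CC}}$. So $\HH_{\RR}$ carries a real variation of weight one, polarized by a flat real alternating form $\psi$.

The space of flat alternating forms is defined over $\QQ$. Choose a rational one $\psi'$ close to $\psi$, and write $\psi'(x,y) = \psi(\alpha x, y)$. The operator $\alpha$ is flat, self-adjoint for $\psi$ and close to the identity. Its square root $\beta$, defined by the binomial series, satisfies $\psi'(x,y) = \psi(\beta x, \beta y)$. Transporting the Hodge filtration by $\beta^{-1}$ makes $\HH$ an integral variation of weight one polarized by $\psi'$. It is therefore $R^1 a_* \ZZ$ for a projective abelian scheme.

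By construction $\HH_{\CC}$ contains a copy $\LL$ of $\rho$ lying in $F^1 = a_*\Omega^1_{\sA|B}$. The flat Hermitian form is definite on $\LL$, so $\HH_{\CC} = \LL \oplus \LL^{\perp}$. The projection to $\LL$ splits the inclusion $Q \subset F^1$.
\end{proof}

\section{Ample bundles and coverings of the base}

The following proposition reduces the realization of an ample vector bundle to that of an ample line bundle on another curve.

\begin{prop}\label{key}
Let $A$ be an ample bundle on $B$. There are a semistable fibred surface $T \ra B$, a line bundle $M$ on $T$ and an ample divisor $H$ on $T$ with the following properties.
\begin{enumerate}
\item $M \cdot H > 0$.
\item For all $m \gg 0$ and every smooth curve $C \in |mH|$, with projection $\pi : C \ra B$, the bundle $A$ is a direct summand of $\pi_*(\om_{C|B} \otimes M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $A \neq 0$ by $A^{\oplus 3}$, we may assume that its rank $r$ is at least $3$. Let $p : P \ra B$ be the tower of $E := A^{\vee}$, and put
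$$ M := \hol_P(-h), \qquad \sG := \hol_P(h) \otimes p^*(A \otimes \om_B). $$

{\bf Step 1: the polarizations.} Since $A$ is ample, the largest slope $\mu_1$ of $E$ is negative. By lemma \ref{tower} (2) and (4), $M$ has positive intersection with a product of $r-1$ nef classes. Perturbing these classes and clearing denominators, we find ample divisors $H_1, \dots, H_{r-1}$ on $P$ with
$$ M \cdot H_1 \cdots H_{r-1} > 0 .$$

{\bf Step 2: the surface.} We construct $P = T_0 \supset T_1 \supset \dots \supset T_{r-2} =: T$. Given $T_{j-1}$, choose $m_j$ so large that $m_j H_j$ generates $2$-jets on $T_{j-1}$ and
$$ H^1(T_{j-1}, \sG(-m_j H_j)) = 0 .$$
This is possible by Serre duality and Serre vanishing. Let $T_j$ be a general member of $|m_j H_j|$ on $T_{j-1}$. By lemma \ref{morse}, $T \ra B$ is of Morse type. Its general fibre is a complete intersection curve of ample divisors in a fibre of $p$, so it is connected. Thus $T$ is a semistable fibred surface, and (1) holds with $H := H_{r-1}|_T$.

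For $m \gg 0$ we also have $H^1(T, \sG(-mH)) = 0$. Let $C \in |mH|$ be smooth. It is connected and dominates $B$, because it is ample. The vanishings above show that
\begin{equation}\label{restriction}
H^1(P, \sG) \ra H^1(C, \sG|_C) \quad \text{is injective.}
\end{equation}

{\bf Step 3: the splitting.} Let $\iota : E = p_* \hol_P(h) \ra \pi_* \hol_C(h)$ be the restriction map. By duality for the finite morphism $\pi$, its transpose is a map
$$ t : \pi_*(\om_{C|B} \otimes M) \ra A .$$
The map induced by $\iota$,
$$ H^1(B, E \otimes A \otimes \om_B) \ra H^1(B, \pi_* \hol_C(h) \otimes A \otimes \om_B) = H^1(C, \sG|_C), $$
is the composite of the Leray edge map $H^1(B, p_* \sG) \ra H^1(P, \sG)$ with \eqref{restriction}. Both are injective. By Serre duality on $B$, composition with $t$ is therefore a surjection
$$ \Hom(A, \pi_*(\om_{C|B} \otimes M)) \ra \Hom(A,A). $$
A preimage of the identity splits $t$.
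\end{proof}

\begin{proof}[Proof of theorem \ref{covers}]
Take $C$ and $M$ as in proposition \ref{key}. Since $\deg M|_C > 0$, for $e \gg 0$ there is a nonempty reduced divisor in $|eM|_C|$. Let $B' \ra C$ be the associated cyclic covering of degree $e$. The curve $B'$ is smooth and connected, and for $u : B' \ra B$ we get
$$ (u_* \hol_{B'}/\hol_B)^{\vee} = (\pi_* \hol_C / \hol_B)^{\vee} \oplus \bigoplus_{j=1}^{e-1} \pi_*(\om_{C|B} \otimes M^j). $$
The term $j = 1$ has $A$ as a direct summand.
\end{proof}

\section{Fibrations with prescribed Hodge bundle}

\subsection{Semistable surfaces with a given ample summand}

From theorem \ref{covers} one easily obtains fibred surfaces, but with non-reduced fibres over the branch points. To get a semistable surface we let $C$ move. We also replace the cyclic covering by a general spectral covering, as in \cite{bnr}.

\begin{prop}\label{amplesurface}
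Every ample bundle $A$ on $B$ is a direct summand of the Hodge bundle of a semistable fibred surface over $B$.
\end{prop}

\begin{proof}
Take $T, M, H$ as in proposition \ref{key}. Fix $m \geq 3$ so large that (2) holds there and $mH$ is very ample.

{\bf Step 1: a pencil.} Choose a Lefschetz pencil in $|mH|$ whose base points are not critical points of $T \ra B$. All its members are irreducible. Indeed, a member $\Delta$ is connected and has at most one node, so a decomposition $\Delta = \Delta_1 + \Delta_2$ would have $\Delta_1 \cdot \Delta_2 = 1$. We may assume that $\delta := \Delta \cdot \Delta_1 \leq \Delta^2/2$. The Hodge index theorem gives
$$\delta - 1 = \Delta_1^2 \leq \delta^2/\Delta^2 \leq \delta/2,$$
which contradicts $\delta \geq m \geq 3$.

Let $Y$ be the blow-up of the base points, with its morphisms $q : Y \ra B$ and $g : Y \ra \PP^1$. We have blown up smooth points of fibres, so $q$ is semistable. The pull-back of $M$ has positive degree on the fibres of $g$, which are irreducible. Hence
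$$ L := M \otimes g^* \hol_{\PP^1}(N) $$
is ample for $N \gg 0$.

{\bf Step 2: for $N \gg 0$, $A$ is a direct summand of $q_*(\om_{Y|B} \otimes L)$.} Put $\sN := \om_{Y|B} \otimes M \otimes q^* A^{\vee}$. Fix a general fibre $C = g^{-1}(x)$. Then $C$ is smooth, and the fibre of $g_* \sN$ at $x$ is $H^0(C, \sN|_C)$. For $N \gg 0$ the sheaf $(g_* \sN)(N)$ is globally generated. So the restriction map
\begin{equation}\label{extension}
H^0(Y, \om_{Y|B} \otimes L \otimes q^* A^{\vee}) \ra H^0(C, \sN|_C)
\end{equation}
is surjective.

The normal bundle of $C$ in $Y$ is trivial, hence $(\om_{Y|B} \otimes L)|_C \cong \om_{C|B} \otimes M$. The target of \eqref{extension} is thus $\Hom(A, \pi_*(\om_{C|B} \otimes M))$. Lift the split injection given by proposition \ref{key}. We obtain maps
$$ A \ra q_*(\om_{Y|B} \otimes L) \ra \pi_*(\om_{C|B} \otimes M) \ra A $$
whose composite is the identity.

{\bf Step 3: a spectral covering.} Let $Z$ be the total space of $L$, and let $z$ be the tautological section of the pull-back of $L$. The threefold $Z$ is of Morse type over $B$. Choose $e$ such that $L^j$ generates $2$-jets on $Y$ for all $j \geq e-2$. The sections
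$$ \lambda z^e + a_2 z^2 + a_1 z + a_0, \qquad \lambda \in \CC, \quad a_i \in H^0(Y, L^{e-i}), $$
generate $2$-jets at every point of $Z$. Let $X$ be the zero divisor of a general one. By lemma \ref{morse}, $X$ is smooth and of Morse type over $B$.

Since $\lambda \neq 0$, the projection $\tau : X \ra Y$ is finite, with $\tau_* \hol_X = \bigoplus_{j=0}^{e-1} L^{-j}$. So $X$ is projective. Its fibres over $B$ are connected, because the negative powers of $L$ have no sections on the fibres of $q$. Thus $X$ is a semistable fibred surface. By duality for $\tau$,
$$ V(X) = \bigoplus_{j=0}^{e-1} q_*(\om_{Y|B} \otimes L^j), $$
and Step 2 finishes the proof.
\end{proof}

\subsection{Proof of theorem \ref{surfaces}}

Clearly (b) implies (a), and (a) implies (c) by proposition \ref{necessary}.

Assume (c). By proposition \ref{amplesurface} there is a semistable fibred surface $f_1 : X_1 \ra B$ such that $A$ is a summand of $V(X_1)$. Let $a : \sA \ra B$ be the abelian scheme given by proposition \ref{scheme}. Since $a$ is smooth, $X_1 \times_B \sA$ is a projective manifold of Morse type over $B$. Cut it repeatedly by general sufficiently ample divisors. By lemma \ref{morse} we arrive at a semistable fibred surface $f : X \ra B$.

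By the Lefschetz hyperplane theorem, restriction gives an injection
$$ R^1 f_{1*} \QQ \oplus R^1 a_* \QQ \ra R^1 f_* \QQ $$
of polarizable variations of Hodge structure over $B^*$. It splits, by taking an orthogonal complement. The Deligne extension and its Hodge filtration are compatible with direct sums. So (H3) shows that $V(X_1) \oplus a_* \Omega^1_{\sA|B}$ is a direct summand of $V(X)$, and hence so is $A \oplus Q$. \qed

\subsection{Isotypical components are Hodge bundles}

We now write $V(X) = f_* \om_{X|B}$ for any surjective morphism $f : X \ra B$ from a connected projective manifold, even if the fibres are disconnected.

A rational top form is regular exactly where it is locally square integrable. So a rational section $\eta$ of $\om_{X|B}$ is a section of $V(X)$ near $x \in B$ if and only if $\eta \otimes dt$ is square integrable over a small disc around $x$, with coordinate $t$. This condition is unchanged by generically finite dominant rational maps over $B$. It follows that $V(X)$ depends only on the field extension $\CC(X)/\CC(B)$. It also follows that
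\begin{equation}\label{invariants}
V(X/G) = V(X)^G
\end{equation}
for a finite group $G$ acting birationally over $B$. Here and below a quotient stands for any smooth projective model of it.

\begin{lemma}\label{Z}
Let $R \neq 0$ be a complex representation of a finite group $G$. There is a connected projective manifold $Z$ with a birational $G$-action such that $H^0(Z, \om_Z) \cong R$.
\end{lemma}

\begin{proof}
On $\Pi := \PP(R)$ the line bundle $L := \hol(1) \otimes \om_{\Pi}^{-1}$ is ample and $G$-linearized, and $H^0(\om_{\Pi} \otimes L) = R$. For suitable $e \geq 3$ the invariant sections of $L^e$ have no base point: multiply the translates of a section which vanishes nowhere on a given orbit. A general invariant section $s$ has smooth (possibly empty) zero divisor. The group $G \times \mu_e$ acts on the smooth covering $\Pi' := \{ z^e = s \}$ of $\Pi$, and
$$ H^0(\om_{\Pi'}) = \bigoplus_{j=0}^{e-1} H^0(\om_{\Pi} \otimes L^j) .$$
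The summand $j=1$ is the eigenspace of a faithful character $\chi$ of $\mu_e$.

The Fermat hypersurface $\Phi \subset \PP^{e-1}$ of degree $e$ is connected and has trivial canonical bundle. Scaling the first coordinate, or using the inverse of this action, we let $\mu_e$ act on $H^0(\om_{\Phi})$ by $\chi^{-1}$. Put $Z := (\Pi' \times \Phi)/\mu_e$. It is connected, since $\mu_e$ is transitive on the components of $\Pi'$, and
$$ H^0(\om_Z) = (H^0(\om_{\Pi'}) \otimes H^0(\om_{\Phi}))^{\mu_e} = R. \qedhere $$
\end{proof}

\begin{prop}\label{isotypical}
Let a finite group $G$ act faithfully and birationally on $X$ over $B$, and assume that $X/G \ra B$ has connected fibres. Then $(V(X) \otimes R)^G$ is a Hodge bundle for every representation $R \neq 0$ of $G$.
\end{prop}

\begin{proof}
Take $Z$ as in lemma \ref{Z} and put $X' := (X \times Z)/G$. As $G$ acts generically freely on $X$, the general fibre of $X' \dashrightarrow X/G$ is birational to $Z$. Hence $X' \ra B$ has connected fibres. By \eqref{invariants} and the K\"unneth formula, $V(X') = (V(X) \otimes R)^G$.
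\end{proof}

\subsection{Proof of theorem \ref{exact}}

By lemma \ref{semiample} it suffices to treat direct sums, flat bundles with finite monodromy, and ample bundles.

{\bf Direct sums.} Let $X_1$ and $X_2$ be fibrations over $B$. Taking a product with an elliptic curve does not change the Hodge bundle, so we may assume that both have fibres of dimension $n$. Choosing transcendence bases, we view $\CC(X_1)$ and $\CC(X_2)$ as finite extensions of $K := \CC(B \times \PP^n)$. Embed both in a finite Galois extension $\CC(X)$ of $K$, with group $G$. They correspond to subgroups $G_1$ and $G_2$. By \eqref{invariants},
$$ V(X_1) \oplus V(X_2) = \bigl( V(X) \otimes (\CC[G/G_1] \oplus \CC[G/G_2]) \bigr)^G .$$
This is a Hodge bundle by proposition \ref{isotypical}.

{\bf Finite monodromy.} Such a bundle is $(u_* \hol_{B'} \otimes R)^G$, for an \'etale Galois covering $u : B' \ra B$ with group $G$ and a representation $R$ of $G$. Since $u_* \hol_{B'} = V(B')$, proposition \ref{isotypical} applies.

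{\bf Ample bundles.} Let $p : P \ra B$ be the tower of the ample bundle $A$, and put $L := \hol_P(h - K_{P|B})$. By lemma \ref{tower} (1),
$$p_*(\om_{P|B} \otimes L) = A.$$
By lemma \ref{tower} (3),
$$ L - D \equiv \nu_k + \sum_i r_i \nu_i + \mu_k F .$$
Since $\mu_k > 0$, this class is ample by lemma \ref{tower} (2). Choose $e \geq 2$ such that $e(L - D) + D$ is very ample, and let $D_0$ be a general member of this linear system. Then $L^e$ has a section $s$ with divisor $(e-1)D + D_0$. This divisor has simple normal crossing support, and all its multiplicities are less than $e$.

Let $\ell$ be a nonzero rational section of $L$, and let $y$ be an $e$-th root of the rational function $s/\ell^e$. Let $X$ be a model of $\CC(P)(y)$, with Galois group $G$ over $\CC(P)$, and let $\chi$ be the character by which $G$ acts on $1/y$. The $\chi$-eigensheaf of $V(X)$ consists of the forms $\eta/y$, with $\eta$ a rational section of $\om_{P|B}$, which satisfy the integrability condition above.

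In suitable local coordinates on $P$, the absolute value of the coefficient of $\eta/y$ is a bounded, nowhere vanishing multiple of
$$ |\varphi| \prod_i |z_i|^{-c_i}, \qquad 0 \leq c_i < 1, $$
where $\varphi$ is the coefficient of $\eta \otimes \ell$ in a local frame of $\om_{P|B} \otimes L$. This function is locally square integrable if and only if $\varphi$ is holomorphic. So the $\chi$-eigensheaf is $p_*(\om_{P|B} \otimes L) = A$. Proposition \ref{isotypical}, with $R = \chi^{-1}$, completes the proof. \qed

\begin{proof}[Proof of corollary \ref{iff}]
By theorem \ref{exact} it remains to see that a Hodge bundle $W = A \oplus Q$ is semi-ample under the stated assumptions. By \cite{cd} this means that $Q$ has finite monodromy. For $b \leq 1$ this is a result of Barja, proved also in \cite[Section 2]{cd}.

For $b \geq 2$ we use a theorem of Landesman and Litt \cite[Theorem 1.2.5]{ll}. It states that, on an analytically very general curve of genus $b$, a local system over the ring of integers of a number field which has infinite monodromy, and which underlies a polarizable complex variation of Hodge structure for every complex embedding, has rank at least $2\sqrt{b+1}$. By proposition \ref{necessary} and \cite{bass}, it applies to the irreducible summands of $Q$. They therefore have finite monodromy.
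\end{proof}

\begin{rem}
(1) The flat rank two bundles $Q_1, Q_2$ with infinite monodromy constructed in \cite{cd} are eigensheaves for a fibrewise action of $\mu_7$. By proposition \ref{isotypical}, each of them is by itself a Hodge bundle. By theorem \ref{exact}, so is $Q_1 \oplus W$ for every semi-ample $W$ on the same curve. Thus the ample part of a counterexample to Fujita's question can be prescribed at will, and it can be zero.

(2) Singular fibres cannot be avoided in theorem \ref{surfaces} (b) when $B$ has positive genus. A smooth isotrivial family of curves has a flat Hodge bundle, and by Parshin's finiteness theorem \cite{parshin} there are only countably many other smooth families of curves over $B$. Their Hodge bundles have only countably many summands up to isomorphism, while $B$ carries uncountably many ample line bundles.
\end{rem}

\end{document}
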